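\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Global Existence of Point Vortex Motion\\ for Arbitrary Circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newcommand{\Proof}[1][]{\noindent{\itshape Proof#1: }}
\newcommand{\EndProof}{~$\hfill\square$\bigskip}

\begin{document}\maketitle

\begin{abstract}
We study finitely many point vortices in the plane or in a half-plane.
Their motion can break down in finite time. In the plane, breakdown is
known to have Lebesgue measure zero provided that no proper subfamily of
the vortices has total circulation zero. We remove this proviso. For
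arbitrary nonzero circulations, in either domain, almost every initial
configuration has a solution for all times, with polynomial bounds on the
positions and the inverse distances. Escape to infinity is excluded by
estimating the flux of the invariant measure on the part of phase space
that the vortices can reach.

\medskip\noindent
Key words. Point vortices, non-explosion, improbability of collapse,
neutral clusters, invariant measure.

\noindent
MSC (2020). \underline{76B47} (vortex flows), 70F16 (collisions),
37N10 (dynamical systems in fluid mechanics)
\end{abstract}

\section{Introduction}

This paper concerns the long-time existence of solutions to the
Helmholtz--Kirchhoff equations of vortex motion when the vortices can form
neutral groups. We first recall the equations.

\bigskip\noindent\emph{The model. }
A point vortex has a position $x_i\in\R^2$ and a constant circulation
$\G_i\neq0$. It is carried along by the velocity field of the other
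vortices, so that
\begin{equation}\label{euler}
  \dot x_i=\frac1{2\pi}\sum_{j\neq i}\G_j\,
  \frac{(x_i-x_j)^\perp}{|x_i-x_j|^2}\,,\qquad i=1,\dots,N,
\end{equation}
where $(a,b)^\perp=(-b,a)$. In a half-plane one adds for each vortex a
mirror image of opposite circulation. The equations are Hamiltonian and
preserve Lebesgue measure on the space of configurations.

\bigskip\noindent\emph{Questions of existence. }
Already three vortices can collide in finite time \cite{Aref}, so the most
one can ask for in general is global existence for almost every initial
configuration. D\"urr and Pulvirenti \cite{DP} proved this on the torus and
in the disc, and Donati \cite{Donati} in general smooth bounded domains. In
these cases phase space has finite volume.

In the plane there is a second danger, namely escape to infinity in finite
time. Marchioro and Pulvirenti \cite[Section 4.2]{MP} obtained almost
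everywhere global existence under the hypothesis
\begin{equation}\label{nonneutral}
  \sum_{i\in I}\G_i\neq0\quad\text{for all nonempty }
  I\subseteq\{1,\dots,N\},
\end{equation}
which yields a uniform bound on the displacement of the vortices in a given
time. Godard-Cadillac \cite{GC} allowed the sum of all $N$ circulations to
vanish, keeping \eqref{nonneutral} for proper subsets, and also treated
more singular interactions. To our knowledge it has remained open whether
the hypothesis can be dropped, and we know of no corresponding theorem for
vortices of both signs in a half-plane. We settle both cases.

The difficulty is that neutral groups are fast. Two opposite vortices at
distance $\delta$ travel together at a speed of order $1/\delta$, and so
does a single vortex at distance $\delta$ from a wall. No uniform bound on
the displacement exists, and one has to reckon with ever tighter pairs
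being exchanged between ever more distant groups.

Our strategy is the one by which Georgii and Tumulka \cite{GT} excluded
explosion for Bell's jump process, whose rates are likewise unbounded. They
construct the process up to its explosion time, show that its law is
dominated by the equivariant distribution, and bound the expected number of
jumps by the flux of that distribution \cite[Lemmas 5 and 6]{GT}. We use
Lebesgue measure as the equivariant distribution and path length in place
of the number of jumps. For deterministic flows, related flux arguments
appear in \cite{Aiz,DP,BDGPZ,FK}.

The flux of Lebesgue measure over the whole phase space is infinite, and
the new step is to show that very little of it is accessible. The
symmetrization identity of Delort \cite{Delort} and Schochet
\cite{Schochet} implies that a group of vortices at distance $r$ from all
others and from the origin is neutral, with dipole moment $O(1/r)$. The
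volume $r^2$ gained from the position of the group is thus cancelled by the
volume $r^{-2}$ left for its dipole moment. Conservation of energy then
gives a further power, because a tight pair of opposite signs must be
accompanied by a tight pair of equal signs.

\bigskip\noindent\emph{Physical Perspective. }
Condition \eqref{nonneutral} holds for generic circulations, but it fails
in a case of particular interest. Vortices in a superfluid have quantized
circulation, and the standard form of Onsager's vortex gas \cite{Onsager}
has $\G_i=\pm1$. With both signs present and $N\ge3$, such a system always
has a neutral proper subfamily.

There is also a parallel in celestial mechanics. Gravitating particles can
escape to infinity in finite time \cite{Xia}, and Saari \cite{Saari} showed
that this is improbable for four bodies. Our theorem answers the
corresponding question for any number of vortices.

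\section{The Result}\label{sec:result}

The data of the problem are:
\renewcommand{\labelitemi}{--}
\begin{itemize}
\item a domain $D$, which is either $\R^2$ or the half-plane
  $\{(a,b):b>0\}$,
\item an integer $N\ge2$ and nonzero real circulations $\G_1,\dots,\G_N$,
  and
\item an interaction kernel $K(z)=k(|z|)\,z^\perp/|z|^2$.
\end{itemize}

\begin{ass}\label{ass}
The function $k:\,]0,\infty[\,\to\R$ is continuously differentiable, and
\begin{enumerate}
\item[{\rm(A1)}] $k(r)$ and $rk'(r)$ are bounded,
\item[{\rm(A2)}] $\liminf_{r\to0}k(r)>0$.
\end{enumerate}
\end{ass}

Equation \eqref{euler} is the case $k=1/2\pi$. Another example is the
screened interaction of quasi-geostrophic shallow water theory, for which
$k(r)=r\,\mathrm{K}_1(r)/2\pi$ with the modified Bessel function
$\mathrm K_1$.

We treat the two domains together. In the plane let $n=N$. In the
half-plane let $n=2N$ and put
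\begin{equation}\label{mirror}
  x_{N+i}=\bar x_i\,,\qquad \G_{N+i}=-\G_i\qquad(1\le i\le N),
\end{equation}
where $\overline{(a,b)}=(a,-b)$. The same convention applies to every
vector of $\R^{2N}=(\R^2)^N$. The equations of motion are
\begin{equation}\label{motion}
  \dot x_i=\sum_{j\le n,\;j\neq i}\G_jK(x_i-x_j)\,,\qquad 1\le i\le N.
\end{equation}
Since $K(\bar z)=-\overline{K(z)}$, they then hold for all $i\le n$. The
phase space $E\subset\R^{2N}$ consists of the points of $D^N$ with distinct
entries. We write $r_{ij}=|x_i-x_j|$ and
\[
  \|x\|=\max_i|x_i|\,,\qquad \delta(x)=\min_{1\le i<j\le n}r_{ij}\,.
\]
In the half-plane, $\delta$ thus also detects closeness to the wall.

\begin{theorem}\label{thm}
Under Assumption \ref{ass}, the solution of \eqref{motion} exists for all
$t\in\R$ for Lebesgue-almost every initial point in $E$.

More precisely, there is a constant $A$, depending only on the data, such
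that the following holds for each $M\ge2$. For all $x\in E$ with
$\|x\|\le M$, apart from a set of measure at most $A/M$, the solution
starting at $x$ exists on $[-M,M]$ and satisfies there
\[
  \|x(t)\|\le M^A\,,\qquad \delta(x(t))\ge M^{-A}\,.
\]
\end{theorem}

Hence \eqref{motion} defines a measure-preserving flow on an invariant set
of full measure. Applying the Borel--Cantelli lemma along $M=2^m$, we also
find that almost every solution satisfies
$\|x(t)\|+1/\delta(x(t))=O(|t|^A)$ as $|t|\to\infty$.

We do not decide whether escape to infinity in finite time occurs for some
exceptional initial points. Nor does the theorem cover the more singular
kernels of \cite{GC}, for which $k$ is unbounded.

\section{The construction}\label{sec:constr}

Reversing time amounts to changing the signs of all circulations, so we
consider only $t\ge0$. The vector field in \eqref{motion} is continuously
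differentiable on $E$ and divergence free. Indeed, $K$ is divergence free,
and the velocity that a vortex $x_i=(a_i,b_i)$ receives from its own image
is horizontal and depends only on $b_i$.

Let $x(t)=\Phi_t(x)$, $0\le t<\zeta(x)$, be the maximal solution starting
at $x$. If $\zeta(x)<\infty$, it leaves every compact subset of $E$. The
energy
\[
  H(x)=\sum_{1\le i<j\le n}\G_i\G_j\,G(r_{ij})\,,\qquad
  G(r)=\int_r^1k(u)\,\frac{du}u\,,
\]
is conserved, because $\G_i\dot x_i=-(\nabla_iH)^\perp$ for all $i\le n$
when the $n$ positions are regarded as independent variables.

From now on $M\ge2$ is fixed. The letters $C$ and $c$ denote positive
constants that depend only on the data and may change from line to line.
Note that a factor $C$ can be absorbed in a power $M^C$. We start the
motion in the set
\[
  E_M=\{x\in E:\ \|x\|\le M,\ \delta(x)\ge M^{-2N}\}\,.
\]
The points with $\|x\|\le M$ and $\delta(x)<\varepsilon\le1$ have measure
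at most $CM^{2N-1}\varepsilon$. The restriction on $\delta$ therefore
discards a set of measure at most $C/M$.

Let $\T$ be the class of all $\varphi\in C^2(\R^2)$ with $\varphi(0)=0$,
$\nabla\varphi(0)=0$ and a Hessian of norm at most $1$ everywhere. For a
constant $C_0$ we define the closed subset
\[
  \K=\Bigl\{x\in E:\ |H(x)|\le C_0\log M,\ \
  \Bigl|\sum_{i\le n}\G_i\varphi(x_i)\Bigr|\le C_0M^2
  \text{ for all }\varphi\in\T\Bigr\}
\]
of $E$. We now state four lemmas, whose proofs follow later in this
section. The first says that $\K$ contains everything the motion can reach.

\begin{lemma}\label{Lreach}
One can choose $C_0$, depending only on the data, such that
$\Phi_t(x)\in\K$ whenever $x\in E_M$, $t\le M$ and $t<\zeta(x)$.
\end{lemma}

We fix such a $C_0$. The next lemma is the domination principle. It is an
inequality because we do not yet know that no mass is lost by explosion.

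\begin{lemma}\label{Ldom}
For every Borel function $f:E\to[0,\infty]$,
\[
  \int_{E_M}dx\int_0^{M\wedge\zeta(x)}f(\Phi_t(x))\,dt\ \le\
  M\int_\K f(x)\,dx\,.
\]
\end{lemma}

To describe $\K$, we add the origin as an extra point $x_0=0$ with
$\G_0=0$. Given $x\in E$ and $r>0$, join $i,j\in\{0,\dots,n\}$ by an edge
if $r_{ij}\le r$. The connected components of this graph are the
\emph{$r$-clusters} of $x$. A cluster is \emph{remote} if it does not
contain $0$. Points in the same $r$-cluster are at distance at most $nr$,
and points in different $r$-clusters are at distance more than $r$. For an
index set $I$ let
\[
  \G_I=\sum_{i\in I}\G_i\,,\qquad p_I(x)=\sum_{i\in I}\G_ix_i
\]
be its circulation and its dipole moment.

\begin{lemma}\label{Lcluster}
There is a constant $C_1\ge1$ such that the following holds with $R=C_1M$.
If $x\in\K$, $r\ge R$ and $I$ is a remote $r$-cluster of $x$, then
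\[
  \G_I=0\qquad\text{and}\qquad|p_I(x)|\le R^2/r\,.
\]
\end{lemma}

Finally, let $\delta_+(x)$ be the minimum of $1$ and of all distances
$r_{ij}$, $1\le i<j\le n$, for which $\G_i\G_j>0$.

\begin{lemma}\label{Lenergy}
There is a constant $\gamma\in\,]0,1]$, depending only on the data, such
that $\delta_+(x)\le M^C\delta(x)^\gamma$ for all $x\in\K$ with
$\delta(x)\le1$.
\end{lemma}

\Proof[ of Lemma \ref{Lreach}]
By (A1) we have $|G(r)|\le C|\log r|$. Hence $|H|\le C\log M$ on $E_M$, and
this bound persists in time.

Let $\varphi\in\T$. Since $|\varphi(y)|\le|y|^2/2$, the sum
$\sum_i\G_i\varphi(x_i)$ is at most $CM^2$ in modulus on $E_M$. As $K$ is
odd,
\[
  \frac d{dt}\sum_{i\le n}\G_i\varphi(x_i)=\sum_{1\le i<j\le n}\G_i\G_j\,
  \bigl(\nabla\varphi(x_i)-\nabla\varphi(x_j)\bigr)\cdot K(x_i-x_j)\,.
\]
The difference of the gradients is at most $r_{ij}$ in norm, and
$|K(x_i-x_j)|\le C/r_{ij}$. So the derivative is bounded by $C$, and the
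sum changes by at most $CM$ up to time $M$.\EndProof

\Proof[ of Lemma \ref{Ldom}]
For fixed $t\le M$, the map $\Phi_t$ is injective on the open set
$\{\zeta>t\}$ and has Jacobian $1$. By Lemma \ref{Lreach} it maps
$E_M\cap\{\zeta>t\}$ into $\K$. Therefore
\[
  \int_{E_M\cap\{\zeta>t\}}f(\Phi_t(x))\,dx\le\int_\K f(x)\,dx\,.
\]
Now integrate over $t\in[0,M]$.\EndProof

\Proof[ of Lemma \ref{Lcluster}]
Fix a smooth function $\psi:\R^2\to[0,1]$ with $\psi(0)=1$ that vanishes
outside the disc of radius $1/2$, and set
\[
  \chi(y)=1-\prod_{i\in I}\Bigl(1-\psi\bigl((y-x_i)/r\bigr)\Bigr)\,.
\]
Then $\chi(x_i)=1$ for $i\in I$, and $\chi$ vanishes near all other points
$x_j$, including the origin. The derivatives of $\chi$ of order $m\le2$ are
bounded by $Cr^{-m}$.

Consequently $c\,r^2\chi\in\T$ for a suitable $c$, and the definition of
$\K$ gives $|\G_I|\le CM^2/r^2$. There are only finitely many partial sums
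of the circulations, so this forces $\G_I=0$ when $r\ge C_1M$ with $C_1$
large.

Next choose $l\in I$ and a unit vector $e$. On the support of $\chi$ we
have $|y-x_l|\le(n+1)r$. Hence the function
$y\mapsto c\,r\chi(y)\,e\cdot(y-x_l)$ belongs to $\T$ for a suitable $c$,
and
\[
  \Bigl|e\cdot\sum_{i\in I}\G_i(x_i-x_l)\Bigr|\le CM^2/r\,.
\]
Since $\G_I=0$, the sum equals $p_I(x)$. Enlarging $C_1$ if necessary, we
obtain the lemma.\EndProof

\Proof[ of Lemma \ref{Lenergy}]
We first show that distant pairs contribute little to the energy. All sums
over pairs run over $1\le i<j\le n$. We have
\[
  \sum_{r_{ij}>1}\G_i\G_j\,G(r_{ij})=-\int_1^\infty k(r)\,S(r)\,\frac{dr}r\,,
  \qquad S(r):=\sum_{r_{ij}>r}\G_i\G_j\,.
\]
Call $r$ regular if none of the distances $r_{ij}$ lies in $]r,nr]$. For
regular $r$, the inequality $r_{ij}>r$ holds exactly when $i$ and $j$
belong to different $r$-clusters. Then $S(r)$ is the sum of $\G_I\G_J$ over
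all unordered pairs of distinct clusters. At least one cluster of each pair
is remote, so Lemma \ref{Lcluster} shows that $S(r)=0$ for regular
$r\ge R$.

The non-regular $r$ form a set of $dr/r$-measure at most $n^2\log n$, and
$kS$ is bounded. The integral is therefore at most $C\log M$ in modulus.
Together with the bound on $H$, this yields
\begin{equation}\label{near}
  \sum_{r_{ij}\le1}\G_i\G_j\,G(r_{ij})\ge-C\log M\,.
\end{equation}

By (A1) and (A2),
\[
  c\log(1/r)-C\le G(r)\le C\log(1/r)\qquad\text{for }r\le1 .
\]
If $\delta$ is attained by a pair of equal signs, then $\delta_+=\delta$
and there is nothing to prove. Otherwise the closest pair contributes at
most $C-c\log(1/\delta)$ to the sum in \eqref{near}. Any other pair of
opposite signs contributes at most $C$, and a pair of equal signs at most
$C\log(1/\delta_+)$. Hence
\[
  c\log(1/\delta)\le C\log(1/\delta_+)+C\log M\,,
\]
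which is the assertion with $\gamma=\min(1,c/C)$.\EndProof

\section{Non-explosion}\label{sec:nonexpl}

The speed of every vortex is at most $C/\delta$. To travel a long distance
$L$, the system must therefore spend time in the set
\[
  S_L=\{x\in\K:\ \|x\|\le L,\ \delta(x)\le L^{-1/2}\}\,.
\]
The following flux estimate is the main step. We defer its proof to Section
\ref{sec:prop}.

\begin{proposition}\label{prop}
For all $L\ge1$,
\[
  \int_{S_L}\frac{dx}{\delta(x)}\le M^C\,L^{1-\gamma/8}\,.
\]
\end{proposition}

Let $L>M$ and $0<\eta,\varepsilon<M^{-2N}/2$, and write $x_i=(a_i,b_i)$. We
stop a solution starting in $E_M$ at the first time $\sigma\le M$,
$\sigma<\zeta$, at which one of the following happens:
\begin{enumerate}
\item[(1)] $\|x(\sigma)\|=L$;
\item[(2)] $D$ is the half-plane and $b_i(\sigma)=\eta$ for some $i\le N$;
\item[(3)] $r_{ij}(\sigma)=\varepsilon$ for some $i<j\le N$.
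\end{enumerate}
Let $B_1,B_2,B_3\subset E_M$ be the sets of initial points for which such a
time exists and the respective alternative occurs. We denote Lebesgue
measure by $|\cdot|$. For a sufficiently large constant $C_2$, depending
only on the data, we will show:

\begin{lemma}\label{Lescape}
If $L\ge M^{C_2}$, then $|B_1|\le M^CL^{-\gamma/8}$.
\end{lemma}

\begin{lemma}\label{Lcollide}
If $\eta,\varepsilon\le M^{-C_2}$, then
\[
  |B_2|\le M^CL^{2N}\eta^{1/4}\qquad\text{and}\qquad
  |B_3|\le M^CL^{2N}\eta^{-1}\varepsilon^{1/2}\,.
\]
\end{lemma}

The second of these lemmas concerns a bounded region and follows the
classical argument of \cite{DP,MP}.

\bigskip
\Proof[ of Lemma \ref{Lescape}]
For $x\in B_1$ we have
\[
  \frac L2\le L-M\le C\int_0^\sigma\frac{dt}{\delta(x(t))}\,.
\]
The times at which $\delta>L^{-1/2}$ contribute at most $CML^{1/2}$ to the
right-hand side, and this is at most $L/4$ if $C_2$ is large. At all other
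times $t\le\sigma$ the solution lies in $S_L$, by Lemma \ref{Lreach}. Thus
\[
  \int_0^\sigma\frac{1_{S_L}(x(t))}{\delta(x(t))}\,dt\ge cL\,.
\]
Integrating over $B_1$ and using Lemma \ref{Ldom} and Proposition
\ref{prop}, we obtain $cL\,|B_1|\le M^CL^{1-\gamma/8}$.\EndProof

\Proof[ of Lemma \ref{Lcollide}]
We begin with $B_2$, so $D$ is the half-plane. The second component of
$K(u,v)$ is a function $g(u,v)$ that is even in $v$. By (A1),
\[
  |g|\le C(u^2+v^2)^{-1/2}\,,\qquad|\partial_vg|\le C(u^2+v^2)^{-1}\,.
\]
The image of $x_i$ does not contribute to $\dot b_i$. A vortex $j\le N$,
$j\neq i$, and its image together contribute
\[
  \G_j\bigl[g(a_i-a_j,|b_i-b_j|)-g(a_i-a_j,b_i+b_j)\bigr]\,.
\]
This is bounded both by $C/r_{ij}$ and by $Cb_i/r_{ij}^2$, and hence by
$Cb_i^{1/2}r_{ij}^{-3/2}$. The function $F=\sum_{i\le N}b_i^{-1/4}$
therefore satisfies
\[
  |\dot F|\le C\sum_{i,j\le N,\;i\neq j}b_i^{-3/4}r_{ij}^{-3/2}\,,\qquad
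  \int_{\|x\|\le L}|\dot F|\,dx\le CL^{2N}.
\]
On $E_M$ we have $F\le M^C$. For $x\in B_2$, the function $F$ thus
increases by at least $\eta^{-1/4}/2$ before time $\sigma$, if $C_2$ is
large. Lemma \ref{Ldom} with $f=|\dot F|\,1_{\{\|x\|\le L\}}$ gives the
bound on $|B_2|$.

For $B_3$ we use $F=\sum_{i<j\le N}r_{ij}^{-1/2}$. The interaction of $x_i$
with $x_j$ is perpendicular to $x_i-x_j$ and does not change $r_{ij}$. Up
to time $\sigma$, all images, if there are any, have distance at least
$\eta$ from all vortices. Hence, up to that time,
\[
  |\dot F|\le C\sum_{i<j\le N}r_{ij}^{-3/2}\Bigl(\frac1\eta+
  \sum_{l\le N,\;l\neq i,j}\Bigl(\frac1{r_{il}}+\frac1{r_{jl}}\Bigr)\Bigr)\,.
\]
The integral of the right-hand side over $\{\|x\|\le L\}$ is at most
$CL^{2N}/\eta$. Again $F\le M^C$ on $E_M$, so for $x\in B_3$ the function
$F$ increases by at least $\varepsilon^{-1/2}/2$. Lemma \ref{Ldom} gives
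the bound on $|B_3|$.\EndProof

The theorem now follows from a suitable choice of the parameters.

\medskip
\Proof[ of Theorem \ref{thm}]
Choose first $L$, then $1/\eta$, and then $1/\varepsilon$ as sufficiently
high powers of $M$, with exponents depending only on the data. By Lemmas
\ref{Lescape} and \ref{Lcollide} we can arrange that each of
$B_1,B_2,B_3$ has measure at most $1/M$.

A solution starting in $E_M$ outside these sets is never stopped. For
$t\le M$, $t<\zeta$, it therefore stays in the compact subset
\[
  \{x\in E:\ \|x\|\le L,\ \delta(x)\ge\varepsilon\wedge\eta\}
\]
of $E$. Hence $\zeta>M$, and the required bounds hold on $[0,M]$. Adding
the set discarded in the definition of $E_M$, and the exceptional sets for
negative times, we obtain the second statement.

In particular, for each $M_0$ the points with $\|x\|\le M_0$ whose solution
does not exist on $[-M_0,M_0]$ have measure at most $A/M$ for all large
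$M$. They form a null set, and the first statement follows.\EndProof

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

In view of \eqref{mirror}, each Cartesian component of a difference
$x_i-x_j$, $0\le i<j\le n$, or of a moment $p_I(x)$,
$I\subseteq\{1,\dots,n\}$, is a real linear form on $\R^{2N}$. Let $\F$ be
the finite set of all these forms. It spans the dual space, since it
contains the components of $x_0-x_i=-x_i$. We will cover $\K$ by finitely
many systems of linear coordinates, taken from $\F$, in which the product
of the coordinates is small.

\begin{lemma}\label{Lbasis}
Let $L\ge1$ and $x\in\K$ with $\|x\|\le L$. Then $\F$ contains a basis
$\ell_1,\dots,\ell_{2N}$ of the dual space such that
\[
  \prod_{m=1}^{2N}|\ell_m(x)|\le M^C\,L\,\delta(x)\,\delta_+(x)\,.
\]
\end{lemma}

\Proof
List the elements of $\F$ in order of increasing $|\ell(x)|$, and keep
those that are not in the span of their predecessors. This gives a basis
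$\ell_1,\dots,\ell_{2N}$ with the property that, for every $u>0$,
\[
  \rho(u):=\dim\operatorname{span}\{\ell\in\F:|\ell(x)|\le u\}
  =\#\{m:|\ell_m(x)|\le u\}\,.
\]
For $y\ge0$ one has
$\log y=\int_1^\infty(1_{\{y>r\}}-1_{\{y\le1/r\}})\,dr/r$. We apply this to
$y=|\ell_m(x)|/R^2$, with $R$ as in Lemma \ref{Lcluster}, and sum over $m$:
\begin{equation}\label{logprod}
  \log\prod_{m}\frac{|\ell_m(x)|}{R^2}
  =\int_1^\infty\bigl(2N-\rho(R^2r)-\rho(R^2/r)\bigr)\,\frac{dr}r\,.
\end{equation}
This formula pairs the scale $r$ with the scale $1/r$. We claim that, for
$r\ge R$,
\begin{equation}\label{claim}
  2N-\rho(R^2r)-\rho(R^2/r)\le
  -1_{\{L\le r\le1/\delta\}}-1_{\{r\le1/\delta_+\}}\,.
\end{equation}

Fix $r\ge R$, and let $Z$ be the space of all $\xi\in\R^{2N}$ such that
$\xi_i=\xi_j$ whenever $i,j\in\{0,\dots,n\}$ lie in the same $r$-cluster of
$x$. Here $\xi_0=0$. Thus $Z$ consists of the displacements that translate
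each remote cluster rigidly and fix the rest. It is the common kernel of
the components of those differences $x_i-x_j$ for which $r_{ij}\le r$.
These forms have modulus at most $r$ at $x$, so
\begin{equation}\label{large}
  \rho(R^2r)\ge2N-\dim Z\,.
\end{equation}

Next let $P$ be the span of the components of $p_I$, where $I$ runs through
the remote $r$-clusters of $x$. Consider the bilinear form
\[
  \omega(\xi,\xi')=\sum_{i\le n}\G_i\,\xi_i^\perp\cdot\xi_i'
  =\frac nN\sum_{i\le N}\G_i\,\xi_i^\perp\cdot\xi_i'\,.
\]
It is nondegenerate because no $\G_i$ vanishes. If $\xi\in Z$ takes the
value $\xi_I$ on the remote cluster $I$, then
$\omega(\xi,\cdot)=\sum_I\xi_I^\perp\cdot p_I$ belongs to $P$. Hence
$\dim P\ge\dim Z$. By Lemma \ref{Lcluster}, the forms spanning $P$ have
modulus at most $R^2/r$ at $x$. Therefore
\begin{equation}\label{small}
  \rho(R^2/r)\ge\dim P\ge\dim Z\,.
\end{equation}
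By \eqref{large} and \eqref{small}, the left-hand side of \eqref{claim} is
never positive. In two cases we can improve \eqref{small}.

\emph{Case 1:} $r\le1/\delta_+$. Since $r>1$, there is then a pair $i\ne j$
with $\G_i\G_j>0$ and $r_{ij}\le1/r$. In particular, $i$ and $j$ lie in the
same $r$-cluster. For $e\in\R^2$ define a displacement $\xi$ by
\[
  \xi_i=\G_je\,,\qquad\xi_j=-\G_ie\,,
\]
with all other entries zero except those dictated by \eqref{mirror}. This
is consistent in the half-plane, because vortices of equal sign are not
images of each other.

The pair $i,j$ contributes zero to $p_I(\xi)$ for every cluster $I$. So
does the mirrored pair, if present, since it also lies within one cluster.
Thus all forms in $P$ vanish at $\xi$. On the other hand,
$\xi_i-\xi_j=(\G_i+\G_j)e$ is an arbitrary vector of $\R^2$. The two
components of $x_i-x_j$ are therefore linearly independent modulo $P$. Both
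have modulus at most $1/r$ at $x$, so $\rho(R^2/r)\ge\dim Z+2$.

\emph{Case 2:} $L\le r\le1/\delta$. Every point is then joined to the
origin, so $Z=\{0\}$. For a closest pair $i,j$, at least one component of
$x_i-x_j$ is a nonzero form, and its modulus at $x$ is at most $1/r$. Hence
$\rho(R^2/r)\ge\dim Z+1$.

This proves \eqref{claim}; when both indicators equal $1$, Case 1 supplies
the required gain of $2$. For $1\le r<R$ the left-hand side of
\eqref{claim} is at most $2N$, so there the inequality holds after adding
$2N+2$ on the right. Inserting these bounds in \eqref{logprod}, we find
\[
  \log\prod_m\frac{|\ell_m(x)|}{R^2}\le
  (2N+2)\log R+\log(L\delta)+\log\delta_+\,.
\]
Since $R=C_1M$, the lemma follows.\EndProof

It remains to integrate. Put $s=1-\gamma/(16N)$. Then $0<s<1$,
\[
  s(1+\gamma)\ge1+\gamma/2\qquad\text{and}\qquad2N(1-s)=\gamma/8\,.
\]
Let $x\in S_L$. By Lemmas \ref{Lbasis} and \ref{Lenergy}, some basis
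contained in $\F$ satisfies $\prod_m|\ell_m(x)|\le M^CL\delta^{1+\gamma}$.
Raising this to the power $s$ and using $\delta\le L^{-1/2}\le1$, we get
\[
  \prod_m|\ell_m(x)|^s\le M^CL\,\delta^{1+\gamma/2}
  \le M^CL^{1-\gamma/4}\,\delta\,.
\]
Consequently, on $S_L$,
\[
  \frac1{\delta(x)}\le M^CL^{1-\gamma/4}\sum\ \prod_m|\ell_m(x)|^{-s}\,,
\]
where the sum runs over the finitely many bases contained in $\F$.

For each basis we take $y_m=\ell_m(x)$ as coordinates. The Jacobian is a
nonzero constant depending only on the data, and $|y_m|\le CL$ when
$\|x\|\le L$. Hence
\[
  \int_{\|x\|\le L}\prod_m|\ell_m(x)|^{-s}\,dx
  \le C\Bigl(\int_{-CL}^{CL}|y|^{-s}\,dy\Bigr)^{2N}\le CL^{\gamma/8}\,.
\]
The last two estimates together give
$\int_{S_L}dx/\delta\le M^CL^{1-\gamma/8}$, which is Proposition
\ref{prop}.\EndProof

\end{document}
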